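\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\rn}{\mathbb R^n}
\newcommand{\nn}{\mathbb N}
\newcommand{\zp}{\mathbb Z_+}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\ls}{\lesssim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bmo}{\mathrm{bmo}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The exact range of the maximal function and atomic
characterizations of local Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
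Let $X$ be an arbitrary ball quasi-Banach function space on $\rn$. We
attach to $X$ an index $\sigma(X)\in[n,\infty]$, which is finite exactly
when $X$ has a local doubling property. For every integer $N\ge1$ we prove
that three statements are equivalent: $\sigma(X)<n+N$; the local grand
maximal function of order $N$ is controlled in $X$ by a single vertical
maximal function; the local Hardy space associated with $X$ is
characterized by bounded atoms whose moments vanish up to order $N-1$.
No Muckenhoupt condition, maximal inequality, convexity or absolute
continuity of the quasi-norm is assumed. For local Musielak--Orlicz Hardy
spaces, this replaces the uniform local $A_\infty$ hypothesis of D.~Yang
and S.~Yang by a necessary and sufficient condition, and determines the
least admissible order of the grand maximal function and the least number
of vanishing moments. The duality with $\bmo_\varphi(\rn)$ holds in the
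whole range.
\end{abstract}

\noindent\textbf{MSC (2020):} 42B30, 42B25, 42B35, 46E30.

\section{Introduction}\label{s1}

The local Hardy spaces $h^p(\rn)$ of Goldberg \cite{Go} can be defined by
one vertical maximal function, by a grand maximal function, or by atoms.
Most applications rely on the fact that the three definitions agree.
Rychkov \cite{Ry} and Tang \cite{Ta} extended this fact to weights in the
local Muckenhoupt class $A_\infty^\loc(\rn)$.

Building on these works and on Ky \cite{Ky}, D.~Yang and S.~Yang \cite{YY}
introduced the local Musielak--Orlicz Hardy space $h_\varphi(\rn)$. They
assumed that $\varphi(\cdot,t)\in A_\infty^\loc(\rn)$ uniformly in $t$. In
terms of the critical weight index $q(\varphi)$ and the lower type index
$i(\varphi)$, they proved the maximal function characterizations for grand
maximal functions of order $N\ge N_\varphi$, where
$N_\varphi>2nq(\varphi)/i(\varphi)$. They also proved the atomic
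characterization and the duality with $\bmo_\varphi(\rn)$ when the moments
vanish up to an order $s\ge\lfloor nq(\varphi)/i(\varphi)-n\rfloor$; see
\cite[Theorems 3.2 and 5.1, Corollary 7.1]{YY}.

Sawano, Ho, Yang and Yang \cite{SHYY} later replaced $L^\varphi(\rn)$ by a
ball quasi-Banach function space $X$. Their maximal function
characterizations require the Hardy--Littlewood maximal operator to be
bounded on a convexification of $X$. The atomic characterizations of the
local space, due to Wang, Yang and Yang \cite{WYY} and to Chen and Tan
\cite{CT}, require a vector-valued maximal inequality and a maximal
inequality on an associate space. See \cite{SIN} for the relation between
these two assumptions.

For $X=L^p_w(\rn)$, each of the hypotheses above forces
$w\in A^\loc_\infty(\rn)$. On the other hand, Str\"omberg and Torchinsky
\cite{ST} developed the maximal function and atomic theory of the global
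spaces $H^p_w(\rn)$ for doubling weights, which need not belong to
$A_\infty(\rn)$ \cite{FM}. This raises the question of exactly which $X$,
$N$ and $s$ are admissible.

In this paper we answer the question for every $X$. We measure the growth
of a family of operators that involve only infima over dyadic cubes, and
obtain an index $\sigma(X)$. It is finite if and only if
\begin{equation}\label{1.1}
\Big\|\sup_Q\lambda_Q\chi_{3Q}\Big\|_X
\le C\Big\|\sup_Q\lambda_Q\chi_Q\Big\|_X
\end{equation}
for all nonnegative numbers $\lambda_Q$ indexed by the dyadic cubes of
sidelength at most $1$. Our main result, Theorem \ref{t3.1}, says that the
maximal function characterization of order $N\ge1$ holds if and only if
$n+N>\sigma(X)$, and that the characterization by bounded atoms with
moments vanishing up to order $s\ge0$ holds if and only if
$n+s+1>\sigma(X)$. In particular, both fail at the endpoint. To our
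knowledge, neither the sufficiency nor the necessity was known for
general $X$, or for general Musielak--Orlicz spaces.

The paper is organized as follows. Section \ref{s2} introduces
$\sigma(X)$. In Section \ref{s3} we state the main theorem and prove a
pointwise bound for the grand maximal function by infima of the vertical
one. Section \ref{s4} contains the atomic synthesis and decomposition, and
completes the proof of sufficiency. Section \ref{s5} proves necessity. The
endpoint is the delicate case there, and it requires test functions that
involve many scales at once. In Section \ref{s6} we return to the setting
of \cite{YY}, determine the exact range of its atomic characterization,
prove the duality theorem in that range, and estimate
$\sigma(L^\varphi)$. The operator bounds of \cite[Section 8]{YY} are not
considered.

We end with some notation. Let $\nn:=\{0,1,\dots\}$ and
$\zp:=\{1,2,\dots\}$. Cubes have sides parallel to the axes, and $x_Q$ and
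$\ell(Q)$ are the center and the sidelength of $Q$. Balls are open. We
write $\cd:=C_c^\infty(\rn)$, $\cd'$ for its dual,
$\phi_t:=t^{-n}\phi(\cdot/t)$ and $\phi_{[j]}:=\phi_{2^{-j}}$. The symbol
$A\ls B$ means $A\le CB$, with $C$ independent of the functions, cubes and
sequences being estimated.

\section{Preliminaries}\label{s2}

In Subsection \ref{s2.1} we define the index $\sigma(X)$. In Subsection
\ref{s2.2} we reduce its computation to certain finite sequences.

\subsection{The doubling index}\label{s2.1}

\begin{definition}[\cite{SHYY}]\label{d2.1}
A quasi-Banach space $X$ of measurable functions on $\rn$, identified when
equal almost everywhere, is a \emph{ball quasi-Banach function space} if
$|g|\le|h|$ implies $\|g\|_X\le\|h\|_X$, if $0\le g_j\uparrow g$ implies
$\|g_j\|_X\uparrow\|g\|_X$ (the \emph{Fatou property}), and if
$\chi_B\in X$ for all balls $B$. Here $\|g\|_X:=\infty$ when $g\notin X$.
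\end{definition}

From now on $X$ is such a space. By the Aoki--Rolewicz theorem and the
Fatou property, there is $\nu\in(0,1]$ such that
\begin{equation}\label{2.1}
\Big\|\sum_j|g_j|\Big\|_X^\nu\ls\sum_j\|g_j\|_X^\nu.
\end{equation}

Let $\cq_j$ be the set of half-open dyadic cubes of sidelength $2^{-j}$,
and $\cq:=\bigcup_{j\in\nn}\cq_j$. For $Q\in\cq_j$, let $\cq_m(Q)$ be the
set of cubes of $\cq_{j+m}$ contained in $Q$. Put
$[g]_P:=\operatorname{ess\,inf}_P|g|$, so that $[g]_P\ge[g]_Q$ if
$P\subset Q$. For a monotone, positively homogeneous operator $T$, let
$\|T\|:=\sup\{\|Tg\|_X:\|g\|_X\le1\}$.

\begin{definition}\label{d2.2}
For $m\in\nn$, let
$$S_mg:=\sup_{Q\in\cq}\chi_{3Q}\sum_{P\in\cq_m(Q)}[g]_P.$$
The \emph{doubling index} of $X$ is
$$\sigma(X):=\inf\Big\{\sigma\in\mathbb R:\
\sup_{m\in\nn}2^{-m\sigma}\|S_m\|<\infty\Big\},\qquad
\inf\emptyset:=\infty.$$
We call $X$ \emph{locally doubling} if $\|S_0\|<\infty$. This is the same
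as \eqref{1.1}.
\end{definition}

Testing on $\chi_{[0,1)^n}$ shows that $\sigma(X)\ge n$. For $K\in\zp$, we
also use
$$\cq^K:=\bigcup_{i\in\nn}\cq_{iK},\qquad
T_Kg:=\sup_{Q\in\cq^K}\chi_Q\sum_{P\in\cq_K(Q)}[g]_P.$$

\begin{lemma}\label{l2.1}
{\rm(i)} For each $A>0$ there is $k\in\zp$ such that, if $Q\in\cq$ and
$\dist(x,Q)\le A\ell(Q)$, then
$$[g]_Q\le S_0^kg(x)\quad\text{and}\quad
\sum_{P\in\cq_m(Q)}[g]_P\le S_0^kS_mg(x)\quad(m\in\nn).$$

{\rm(ii)} $\sigma(X)<\infty$ if and only if $X$ is locally doubling.

{\rm(iii)} If $X$ is locally doubling and $\|T_K\|<2^{K\theta}$ for some
$K\in\zp$, then $\sigma(X)<\theta$.
\end{lemma}

\begin{proof}
Induction on $k$ gives $S_0^kg\ge[g]_Q$ on $(2k+1)Q$. Also
$[S_mg]_Q\ge\sum_{P\in\cq_m(Q)}[g]_P$. This proves (i), and shows that
$S_{m+l}g\le S_mS_lg$. Every $P\in\cq_1(Q)$ satisfies $Q\subset3P$, so
$S_1g\le2^nS_0^2g$. Hence $\|S_m\|\le(2^n\|S_0\|^2)^m$ for $m\ge1$, and
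(ii) follows.

For (iii), note that $S_lg\le S_{l+1}g$. Let $Q\in\cq_j$ and $m\in\nn$.
Choose $0\le l<K$ with $K\mid j+l$, and let $i:=\lceil m/K\rceil$. Then
$$\sum_{P\in\cq_m(Q)}[g]_P\le\sum_{P\in\cq_{l+iK}(Q)}[g]_P
\le\sum_{Q'\in\cq_l(Q)}[T_K^ig]_{Q'}.$$
Thus $\|S_m\|\le\|S_K\|\,\|T_K\|^{\lceil m/K\rceil}$.
\end{proof}

\begin{remark}\label{r2.1}
Let $M^\loc$ be the Hardy--Littlewood maximal operator over cubes of
sidelength at most $3$, and let $p\in(0,1]$. Since $\ell^p\subset\ell^1$,
we have $(S_mg)^p\le3^n2^{mn}M^\loc(|g|^p)$. Therefore
$\sigma(X)\le n/p$ whenever
$\|[M^\loc(|g|^p)]^{1/p}\|_X\ls\|g\|_X$.
\end{remark}

\subsection{Lacunary sequences}\label{s2.2}

A finitely supported sequence $\lambda=\{\lambda_P\}_{P\in\cq}$ of
nonnegative numbers is \emph{lacunary} if $\lambda_P\ge2\lambda_{P'}$
whenever $P\subsetneq P'$ and $\lambda_P\ne0$. Given $\theta\ge n$, set
$$g_\lambda:=\sup_P\lambda_P\chi_P,\qquad
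\lambda_Q^*:=\sup_{P\supsetneq Q}\lambda_P,\qquad
\mu_l(Q):=2^{-l\theta}\sum_{P\in\cq_l(Q)}\lambda_P,$$
where an empty supremum is $0$. For lacunary $\lambda$ and $r>0$, summing a
geometric series gives $\sum_P\lambda_P^r\chi_P\ls g_\lambda^r$.

\begin{lemma}\label{l2.2}
Let $g\in X$ and let $\mathcal E\subset\cq$ be finite. There is a lacunary
sequence $\lambda$ with $\lambda_P\le[g]_P$ for all $P$, such that
\begin{equation}\label{2.2}
\sup_{P\in\mathcal E}[g]_P\chi_{3P}\le2\sup_P\lambda_P\chi_{3P}
\end{equation}
and, for all $\theta\ge n$, $Q\in\cq$ and $m\in\nn$,
\begin{equation}\label{2.3}
2^{-m\theta}\sum_{P\in\mathcal E\cap\cq_m(Q)}[g]_P
\le2\Big[2^{-m(\theta-n)}\lambda_Q^*
+\sum_{l=0}^m2^{-(m-l)(\theta-n)}\mu_l(Q)\Big].
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $[g]_P>0$ for $P\in\mathcal E$. Let $\nu_P$ be the
largest integer power of $2$ not exceeding $[g]_P$. Put
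$\lambda_P:=\nu_P$ if $P\in\mathcal E$ and no strictly larger cube
$P'\supset P$ in $\mathcal E$ has $\nu_{P'}=\nu_P$. Otherwise put
$\lambda_P:=0$. Then $\lambda$ is lacunary, and each $P\in\mathcal E$ lies
in a cube $P'$ with $[g]_P<2\lambda_{P'}$. This gives \eqref{2.2}. If
$P\in\cq_m(Q)$, then either $P'\supsetneq Q$, or $P'\in\cq_l(Q)$ with
$l\le m$. The first case occurs for at most $2^{mn}$ cubes $P$, and a given
$P'\in\cq_l(Q)$ serves at most $2^{(m-l)n}$ of them. This gives
\eqref{2.3}.
\end{proof}

\section{Local Hardy spaces and their maximal function
characterizations}\label{s3}

We now define the spaces, state the main theorem, and prove the pointwise
estimate on which its sufficiency part rests.

\begin{definition}\label{d3.1}
Let $N\in\zp$, $R>0$, $f\in\cd'$ and $\psi\in\cd$. Set
$$\cg_{N,R}f(x):=\sup\big\{|\phi_t*f(x)|:\ 0<t\le1,\ \phi\in\cd,\
\supp\phi\subset B(0,R),\
\max_{|\alpha|\le N}\|\partial^\alpha\phi\|_\infty\le1\big\},$$
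$$\psi^+f(x):=\sup_{j\in\nn}|\psi_{[j]}*f(x)|,\qquad
\psi^*f(x):=\sup_{|x-y|<t\le1}|\psi_t*f(y)|.$$
As in \cite{YY}, let $R_0:=2^{3(10+n)}$ and $\cg_N:=\cg_{N,R_0}$. The
\emph{local Hardy space} $h_{X,N}(\rn)$ consists of all $f\in\cd'$ with
$\|f\|_{h_{X,N}}:=\|\cg_Nf\|_X<\infty$.
\end{definition}

A function $\phi\in C_c^N(\rn)$ is an \emph{$N$-bump at scale $t$} if
$|\partial^\alpha\phi|\le t^{-|\alpha|}$ for $|\alpha|\le N$. If $t\le1$
and such a bump is supported in $B(x,R_0t)$, then mollification gives
\begin{equation}\label{3.1}
t^{-n}\Big|\int f\phi\Big|\le\cg_Nf(x)\qquad(f\in L^1_\loc(\rn)).
\end{equation}

\begin{definition}\label{d3.2}
Let $s\in\nn$ and $r\in(0,1]$. An \emph{$s$-atom on a cube $Q$} is a bounded
measurable function $a$ that vanishes outside $Q$ and, if $\ell(Q)<1$,
satisfies $\int a(x)x^\alpha\,dx=0$ for $|\alpha|\le s$. We do not
normalize its size. The space $h^{X,s}_r(\rn)$ consists of all $f\in\cd'$
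for which
$$\|f\|_{h^{X,s}_r}:=\inf\Big\|\Big(\sum_i\|a_i\|_\infty^r
\chi_{Q_i}\Big)^{1/r}\Big\|_X<\infty.$$
The infimum is over all representations $f=\sum_ia_i$ in $\cd'$, where
$a_i$ is an $s$-atom on $Q_i$.
\end{definition}

\begin{theorem}\label{t3.1}
Let $X$ be a ball quasi-Banach function space, $N\in\zp$ and $r\in(0,1]$.
Let $\psi\in\cd$ satisfy $\supp\psi\subset B(0,1)$ and $\int\psi\ne0$. The
following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\sigma(X)<n+N$;
\item[\rm(ii)] $\|\cg_Nf\|_X\ls\|\psi^+f\|_X$ for all $f\in\cd'$;
\item[\rm(iii)] for some $N'\in\zp$, $h_{X,N'}(\rn)=h^{X,N-1}_r(\rn)$ with
equivalent quasi-norms.
\end{enumerate}
If they hold, then for all $N'\ge N$, $R>0$ and $\Psi\in\cd$ with
$\int\Psi\ne0$,
\begin{equation}\label{3.2}
\|\Psi^+f\|_X\sim\|\Psi^*f\|_X\sim\|\cg_{N',R}f\|_X
\sim\|f\|_{h_r^{X,N-1}}\qquad(f\in\cd').
\end{equation}
\end{theorem}

\begin{remark}\label{r3.1}
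By Lemma \ref{l2.1}(ii), statements (ii) and (iii) hold for some $N$ if and
only if \eqref{1.1} holds. The least such $N$ is then
$\lfloor\sigma(X)-n\rfloor+1$. By Remark \ref{r2.1}, the scalar maximal
inequality alone already implies the characterization by bounded atoms.
The further assumptions in \cite{WYY,CT} are therefore not needed for such
atoms. Those papers also treat unbounded atoms, which we consider only for
$X=L^\varphi(\rn)$.
\end{remark}

The proof of Theorem \ref{t3.1} is completed in Sections \ref{s4} and
\ref{s5}. Its first ingredient is the next proposition. It combines two
known ideas: a nearly maximal value of $\psi_t*f$ persists on a ball
\cite{FS}, and a priori finiteness can be obtained by first using a larger
exponent \cite[Chapter V]{ST}. We arrange them locally, so that no growth
condition on $f$ is needed.

\begin{proposition}\label{p3.1}
Let $\psi\in\cd$ with $\int\psi\ne0$, let $A,R>0$ and
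$L:=\lfloor A\rfloor+1$. There is $k\in\zp$ such that, for all $f\in\cd'$,
$$\cg_{L,R}f\ls\sup_{m\in\nn}2^{-mA}S_0^kS_m(\psi^+f).$$
In particular, $\|\cg_{L,R}f\|_X\ls\|\psi^+f\|_X$ if $A>\sigma(X)$.
\end{proposition}

\begin{proof}
Let $\supp\psi\subset B(0,b)$ and $u_j:=\psi_{[j]}*f$. By Rychkov's
reproducing formula (\cite[Theorem 1.6]{Ry}; see
\cite[Lemma 3.1 and Remark 3.2]{YY}), there are $\eta^0,\eta\in\cd$, with
the moments of $\eta$ vanishing up to order $L$, such that for all
$J\in\nn$,
$$f=\eta^0_{[J]}*u_J+\sum_{j>J}\eta_{[j]}*(u_j-u_{j-1})
\quad\text{in }\cd'.$$
Suppose that $\eta^0$ and $\eta$ are supported in $B(0,c)$, and fix
$k_0\in\nn$ with $(b+c+2)2^{-k_0}\le1$. Let $\phi\in\cd$ be an $L$-bump at
scale $2^{-i}$ supported in $B(z,\rho2^{-i})$, and let $J:=i+k_0$. Taylor's
formula gives $\|\eta_{[j]}(-\,\cdot)*\phi\|_1\ls2^{-in}2^{-(j-i)L}$ for
$j\ge i$. Hence
\begin{equation}\label{3.3}
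2^{in}|\langle f,\phi\rangle|\le C_\rho\sum_{j\ge J}2^{-(j-i)L}
\sup_{B(z,\,\rho2^{-i}+c2^{-J})}|u_j|.
\end{equation}
For a ball $B$, define
\begin{align*}
M_A(B)&:=\sup\big\{2^{-jA}|u_j(y)|:\ j\in\nn,\
B(y,(b+2)2^{-j})\subset B\big\},\\
I_A(B)&:=\sup\big\{\ell(P)^A[\psi^+f]_P:\ P\in\cq,\ P\subset B\big\}.
\end{align*}
We claim that, with $C_A$ independent of $f$ and $B$,
\begin{equation}\label{3.4}
M_A(B)\le C_AI_A(B).
\end{equation}

Assume first that $0<M:=M_A(B)<\infty$. Choose $(y,i)$ with
$B(y,(b+2)2^{-i})\subset B$ and $|u_i(y)|>2^{iA}M/2$. For
$z\in B(y,2^{-i})$, apply \eqref{3.3} with $\rho=b$ to the first derivatives
of $\psi_{[i]}(z-\cdot)$, suitably normalized. By the choice of $k_0$, every
pair $(y',j)$ occurring on the right satisfies
$B(y',(b+2)2^{-j})\subset B$. Since $L>A$, we get
$|\nabla u_i(z)|\ls2^i2^{iA}M$. Thus $|u_i|\ge2^{iA}M/4$ on
$B(y,\delta2^{-i})$, where $\delta\in(0,1]$ is independent of $f$ and $B$.
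This ball contains a cube $P\in\cq$ with $\ell(P)\sim2^{-i}$, and
\eqref{3.4} follows.

In general we may assume that $I_A(B)<\infty$. Since $f$ has finite order
near $\overline B$, we have $M_{A'}(B)<\infty$ for some $A'\ge A$. If
$B':=B(y,(b+2)2^{-j})\subset B$, the case just proved, applied to $A'$ and
$B'$, gives
$$2^{-jA'}|u_j(y)|\le C_{A'}I_{A'}(B')
\le C_{A'}\big[2(b+2)2^{-j}\big]^{A'-A}I_A(B).$$
Hence $M_A(B)<\infty$, and the first case yields \eqref{3.4}.

Now let $\phi$ and $t$ be as in the definition of $\cg_{L,R}$, with
$2^{-i-1}<t\le2^{-i}$. Let $B:=B(x,(R+1)2^{-i})$. By \eqref{3.3} and
\eqref{3.4},
$$|\phi_t*f(x)|\ls2^{iA}M_A(B)\ls2^{iA}I_A(B).$$
In $I_A(B)$ we may restrict to $\ell(P)\le2^{-i}$ at the cost of a constant,
by passing to subcubes. If $P\subset B$ and $\ell(P)=2^{-i-m}$, Lemma
\ref{l2.1}(i), applied to the ancestor of $P$ in $\cq_i$, gives
$[\psi^+f]_P\le S_0^kS_m(\psi^+f)(x)$. This proves the pointwise bound. The
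norm estimate follows from \eqref{2.1}.
\end{proof}

\section{Atomic characterizations}\label{s4}

In this section we prove that (i) of Theorem \ref{t3.1} implies all its
other assertions. We begin with synthesis.

\begin{proposition}\label{p4.1}
Let $N\in\zp$, $\sigma(X)<n+N$ and $R>0$. Let $a_j$ be $(N-1)$-atoms on
cubes $Q_j$, and suppose that $g:=\sum_j\|a_j\|_\infty\chi_{Q_j}\in X$. Then
$f:=\sum_ja_j$ converges in $\cd'$ and $\|\cg_{N,R}f\|_X\ls\|g\|_X$.
\end{proposition}

\begin{proof}
Let $\lambda_j:=\|a_j\|_\infty$. Fix $x$, and let $\phi$ and $t$ be as in the
definition of $\cg_{N,R}$, with $2^{-i-1}<t\le2^{-i}$. Only cubes $Q_j$ that
meet $B(x,Rt)$ contribute to $\sum_j|\phi_t*a_j(x)|$. For such a cube, let
$m_j$ be the least $m\in\nn$ with $\ell(Q_j)\ge2^{-i-m}$. Then
\begin{equation}\label{4.1}
|\phi_t*a_j(x)|\ls2^{-m_j(n+N)}\lambda_j.
\end{equation}
This is trivial if $m_j=0$. If $m_j\ge1$, then $\ell(Q_j)<1$, and it follows
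from the moment conditions and Taylor's formula.

Up to a null set, $Q_j$ contains a cube $P_j\in\cq_{i+m_j+1}$ with
$\dist(x,P_j)\le(R+\sqrt n)2^{-i}$. For each $P$ we have
$\sum_{j:P_j=P}\lambda_j\le[g]_P$. Boundedly many cubes of $\cq_i$ contain
all the $P_j$, so Lemma \ref{l2.1}(i) gives
\begin{equation}\label{4.2}
\sum_j|\phi_t*a_j(x)|\ls\sum_{m\in\nn}2^{-m(n+N)}S_0^kS_{m+1}g(x).
\end{equation}
By \eqref{2.1}, the right side has quasi-norm $\ls\|g\|_X$, and hence is
finite almost everywhere. As $R$ is arbitrary, the series
$\sum_j\langle a_j,\phi\rangle$ converges absolutely for each $\phi\in\cd$.
Both assertions follow.
\end{proof}

The decomposition below follows the method of Calder\'on \cite{Ca}; see
also \cite{Wi,DKKP}. It does not use the density of any class of functions.

\begin{proposition}\label{p4.2}
Let $X$ be locally doubling, $s\in\nn$, and $\psi\in\cd$ with
$\int\psi\ne0$. Suppose that $f\in\cd'$ and $\psi^+f\in X$. Put
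$G:=\cg_{L_0}f$, where $L_0:=\lfloor\sigma(X)\rfloor+2$. Then
$\|G\|_X\ls\|\psi^+f\|_X$, and $f=\sum_ia_i$ in $\cd'$, where $a_i$ are
$s$-atoms on cubes $Q_i$ satisfying
\begin{equation}\label{4.3}
\sum_i\Theta(\|a_i\|_\infty)\chi_{Q_i}(x)\le C\Theta(G(x))
\quad\text{for a.e. }x.
\end{equation}
Here $\Theta:[0,\infty)\to[0,\infty)$ is any nondecreasing function such
that $\Theta(t)\le C'\Theta(t/2)$ and $\Theta(ut)\le C'u^p\Theta(t)$ for
$0\le u\le1$ and some $p>0$. The constant $C$ depends on $\Theta$ only
through $C'$ and $p$.
\end{proposition}

\begin{proof}
The bound for $G$ is Proposition \ref{p3.1}. Fix an integer $L\ge s$ with
$n+L+1>\sigma(X)$. Take $\zeta\in\cd$ supported in $B(0,1/2)$, with
$\int\zeta=1$ and with vanishing moments of orders $1,\dots,L$. Put
$f_j:=\zeta_{[j]}*\zeta_{[j]}*f$ and, for $j\ge1$,
$$\xi_j:=\zeta_{[j]}-\zeta_{[j-1]},\qquad
v_j:=(\zeta_{[j]}+\zeta_{[j-1]})*f.$$
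Then $\xi_j$ is supported in $B(0,2^{-j})$, its moments vanish up to order
$L$, and $\xi_j*v_j=f_j-f_{j-1}$. Thus $f=f_0+\sum_{j\ge1}\xi_j*v_j$ in
$\cd'$. By the definition of $G$,
\begin{equation}\label{4.4}
|v_j(y)|+|f_j(y)|+|f_{j-1}(y)|\ls G(z)\quad\text{if }|y-z|\le20n2^{-j}.
\end{equation}
The functions $f_0\chi_Q$, $Q\in\cq_0$, are $s$-atoms of size $\ls[G]_Q$.
It remains to decompose $f-f_0$.

For $k\in\mathbb Z$, let $\Omega_k$ be the open set $\{G>2^k\}$ and let
$d_k:=\dist(\cdot,\rn\setminus\Omega_k)\in[0,\infty]$. With $\beta:=18n$,
put
$$E_{k,j}:=\{y:\ d_{k+1}(y)\le\beta2^{-j}<d_k(y)\}\subset\Omega_k.$$
By \eqref{4.4}, $|v_j|\ls2^k$ on $E_{k,j}$. For fixed $j$ these sets are
disjoint. They cover $\{v_j\ne0\}$, by \eqref{4.4} and because $G<\infty$
almost everywhere.

Apply the Whitney covering construction to the $1$-Lipschitz function
$\min\{d_k,\beta\}$. We obtain points $y_{k,i}\in\Omega_k$ and radii
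$r_{k,i}:=\min\{d_k(y_{k,i}),\beta\}/(16n)$ with two properties. First, the
cubes $Q_{k,i}$ of center $y_{k,i}$ and sidelength $6r_{k,i}$ lie in
$\Omega_k$ and have bounded overlap for each $k$. Second,
$\chi_{\Omega_k}=\sum_i\tau_{k,i}$, where $\tau_{k,i}\ge0$ is smooth, is
supported in $B(y_{k,i},2r_{k,i})$, and satisfies
$|\nabla\tau_{k,i}|\ls1/r_{k,i}$. Define
\begin{equation}\label{4.5}
a_{k,i}:=\sum_{j\ge1}\xi_j*(\tau_{k,i}\chi_{E_{k,j}}v_j).
\end{equation}
For $Q\in\cq_0$, \eqref{4.4} gives
$\int_Q|v_j|\ls2^{-jn}\|S_jG\|_X/\|\chi_Q\|_X$. For $\phi\in\cd$, the
functions $\xi_j(-\,\cdot)*\phi$ are $O(2^{-j(L+1)})$ and are supported in a
fixed ball. By the choice of $L$, the triple series over $j,k,i$ therefore
converges absolutely when tested against $\phi$. Hence
$f-f_0=\sum_{k,i}a_{k,i}$ in $\cd'$, in any order.

If $\supp\tau_{k,i}$ meets $E_{k,j}$, then $\beta2^{-j}<(16n+2)r_{k,i}$, and
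so $2^{-j}<r_{k,i}$. Thus only such $j$ occur in \eqref{4.5}. Each term is
supported in $Q_{k,i}$ and has vanishing moments up to order $L$. Moving
$\tau_{k,i}$ outside the convolution causes an error
$\ls2^k2^{-j}/r_{k,i}$, and these errors sum to $\ls2^k$. So the partial
sums of \eqref{4.5} are $O(2^k)$ once we show that
\begin{equation}\label{4.6}
\Big|\sum_{j=J_1}^{J_2}\xi_j*(\chi_{E_{k,j}}v_j)(x)\Big|\ls2^k
\quad\text{for all $x$ and $1\le J_1\le J_2$.}
\end{equation}
The indices with
$$d_{k+1}(x)\le(\beta-1)2^{-j}\quad\text{and}\quad
(\beta+1)2^{-j}<d_k(x)$$
form an interval. For them $B(x,2^{-j})\subset E_{k,j}$, so their terms
telescope to a difference $f_{j_2}(x)-f_{j_1-1}(x)$. This is $O(2^k)$ by
\eqref{4.4}. The terms with $d_{k+1}(x)>(\beta+1)2^{-j}$ or
$d_k(x)\le(\beta-1)2^{-j}$ vanish. For each remaining $j$, either
$2^jd_k(x)$ or $2^jd_{k+1}(x)$ lies in $(\beta-1,\beta+1]$. There are at most
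two such $j$, and each contributes $O(2^k)$. This proves \eqref{4.6}.

Consequently $a_{k,i}$ is an $s$-atom on $Q_{k,i}$ with
$\|a_{k,i}\|_\infty\ls2^k$. By bounded overlap, the left side of
\eqref{4.3} is $\ls\Theta(G(x))+\sum_{2^k<G(x)}\Theta(2^k)\ls\Theta(G(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}: sufficiency]
Assume (i). Propositions \ref{p4.1} and \ref{p4.2}, with $\Theta(t)=t^r$,
give
$$\|\cg_{N,R}f\|_X\ls\|f\|_{h^{X,N-1}_r}\ls\|\Psi^+f\|_X$$
for every $R>0$ and every $\Psi\in\cd$ with $\int\Psi\ne0$. Conversely,
$\cg_{N',R}f\le\cg_{N,R}f$ for $N'\ge N$, and
$\Psi^+f\le\Psi^*f\ls\cg_{N,R}f$ for large $R$. Finally,
$\Psi^+f\ls\cg_{N',R}f$ if $\supp\Psi\subset B(0,R)$. This proves
\eqref{3.2}, and hence (ii) and (iii).
\end{proof}

\section{Necessity of the condition on the doubling index}\label{s5}

Throughout this section $N\in\zp$ and $\theta:=n+N$. The quantities
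$\mu_l(Q)$ are formed with this $\theta$. Consider two hypotheses:
\begin{enumerate}
\item[(A)] statement (ii) of Theorem \ref{t3.1} holds;
\item[(B)] for some $N'\in\zp$, we have
$\|\cg_{N'}(\sum_Pa_P)\|_X\ls\|g_\lambda\|_X$ whenever $\lambda$ is lacunary
and each $a_P$ is an $(N-1)$-atom on $P$ with $\|a_P\|_\infty\le\lambda_P$.
\end{enumerate}
Statement (iii) implies (B), because
$\sum_P\lambda_P^r\chi_P\ls g_\lambda^r$. So the next proposition completes
the proof of Theorem \ref{t3.1}.

\begin{proposition}\label{p5.1}
Each of {\rm(A)} and {\rm(B)} implies $\sigma(X)<\theta$.
\end{proposition}

To prove it we need four lemmas. We use the wavelets of Daubechies
\cite{Da}. For each $d\in\zp$ there is a real $\omega\in C^d_c(\rn)$, with
vanishing moments up to order $d$, such that the functions
$2^{jn/2}\omega(2^j\cdot-z)$, $j\in\mathbb Z$, $z\in\mathbb Z^n$, are
orthonormal. Let $\supp\omega\subset B(0,c_0)$. For $\kappa\in\zp$ with
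$c_02^{-\kappa}\le1/4$ and $P\in\cq$, set
$$\omega_P(x):=\omega\big(2^\kappa(x-x_P)/\ell(P)\big),\qquad
r_P:=c_02^{-\kappa}\ell(P).$$
These functions are pairwise orthogonal. Moreover,
$\supp\omega_P\subset B(x_P,r_P)\subset P$,
$\int\omega_P^2=(r_P/c_0)^n$, and
$|\partial^\alpha\omega_P|\ls r_P^{-|\alpha|}$ for $|\alpha|\le d$,
uniformly in $\kappa$.

\begin{lemma}\label{l5.1}
Each of {\rm(A)} and {\rm(B)} implies that $X$ is locally doubling.
\end{lemma}

\begin{proof}
Let $\lambda$ be lacunary, $f:=\sum_P\lambda_P\omega_P$, and
$$E_A(x):=\sup_P\lambda_P\big(1+|x-x_P|/r_P\big)^{-A}\chi_{B(x_P,3n)}(x).$$
For fixed $\kappa$ and $A$, we have $\lambda_P\ls E_A$ on $3P$. By
\eqref{2.2} and the Fatou property, it suffices to prove
$\|E_A\|_X\ls\|g_\lambda\|_X$ for one choice of $d$, $\kappa$ and $A$.

Let $1\le M\le d$, $x\in B(x_P,3n)$ and $t:=\min\{1,r_P+|x-x_P|\}$. A fixed
multiple of $(r_P/t)^M\omega_P$ is an $M$-bump at scale $t$ supported in
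$B(x,(3n+1)t)$. By \eqref{3.1} and orthogonality,
\begin{equation}\label{5.1}
E_{n+M}\ls\cg_Mf\quad\text{uniformly in }\kappa.
\end{equation}
Under (B), we take $d:=\max\{N,N'\}$ and $M:=N'$, and we are done.

Under (A), take $d:=\theta+1$. We claim that $\psi^+f\ls E_{\theta+1}$,
uniformly in $\kappa$. Fix $x$ and $t\le1$. Only cubes with
$|x-x_P|<t+r_P$ contribute to $\psi_t*f(x)$. Those with $r_P\ge t$ satisfy
$|x-x_P|<2r_P$, and so contain $x$. By lacunarity, their total contribution
is $\ls E_{\theta+1}(x)$. For each $m\ge1$, there are $O(2^{mn})$
contributing cubes with $2^{-m}t\le r_P<2^{1-m}t$. By the moment conditions,
each of them contributes
$$\ls2^{-m(n+d+1)}\lambda_P
\ls2^{-m(n+d+1)}2^{m(\theta+1)}E_{\theta+1}(x).$$
Summing over these cubes and over $m$ proves the claim.

If $x\notin P$, then $|x-x_P|\ge\ell(P)/2$. Hence
$E_{\theta+1}\le g_\lambda+2c_02^{-\kappa}E_\theta$. Together with
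\eqref{5.1} for $M=N$, hypothesis (A) and the claim, this gives
$$\|E_\theta\|_X\le C\big(\|g_\lambda\|_X+2^{-\kappa}\|E_\theta\|_X\big),$$
with $C$ independent of $\kappa$. The function $E_\theta$ is bounded and has
bounded support, so its quasi-norm is finite. It remains to take $\kappa$
large.
\end{proof}

The next two estimates, for all lacunary $\lambda$ and with constants
independent of $K\in\zp$, are the heart of the matter:
\begin{align}
\Big\|\sup_{Q\in\cq}\chi_Q\sup_{l\in\nn}\mu_l(Q)\Big\|_X
&\ls\|g_\lambda\|_X,\label{5.2}\\
\Big\|\sup_{Q\in\cq^K}\chi_Q\sum_{l=0}^{K-1}\mu_l(Q)\Big\|_X
&\ls\sqrt K\,\|g_\lambda\|_X.\label{5.3}
\end{align}
Under (A), the proof of \eqref{5.3} uses a stopped random sum. The idea comes
from the lower bound for optimal matchings of Ajtai, Koml\'os and Tusn\'ady
\cite{AKT}. Let $\mathcal W(Q):=\bigcup_{l<K}\cq_l(Q)$.

\begin{lemma}\label{l5.2}
Fix $d\ge N+1$ and $\kappa$. Let $Q\in\cq$ and $K\in\zp$, and let $w_P\ge0$
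for $P\in\mathcal W(Q)$. There are $\delta_P\in\{-1,0,1\}$ with
$\sum\delta_P^2w_P\ge\frac34\sum w_P$ such that
$$\phi_Q:=K^{-1/2}\sum_{P\in\mathcal W(Q)}\delta_P
\big[\ell(P)/\ell(Q)\big]^N\omega_P$$
is $C$ times an $N$-bump at scale $\ell(Q)$. The constant $C$ is independent
of $Q$, $K$ and $\{w_P\}$.
\end{lemma}

\begin{proof}
By scaling, assume that $\ell(Q)=1$. Choose $\Gamma$ such that
$\ell(P)^j|\nabla^j\omega_P|\le\Gamma$ for $j\le N+1$, where $|\cdot|$ is the
Euclidean norm. Let $\epsilon_P$ be independent uniform random signs. Put
$\phi^0:=0$ and, for $0\le l<K$,
$$\phi^{l+1}:=\phi^l+K^{-1/2}2^{-lN}\sum_{P\in\cq_l(Q)}\delta_P\omega_P,
\qquad\delta_P:=\begin{cases}
\epsilon_P&\text{if }|\nabla^N\phi^l(x_P)|\le2\Gamma,\\
0&\text{otherwise.}\end{cases}$$
At each point, at most one cube of each generation contributes. The
increments of $\nabla^N\phi^l(x)$ are therefore martingale differences of
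size at most $\Gamma K^{-1/2}$. So
$\mathbb E|\nabla^N\phi^l(x)|^2\le\Gamma^2$, and Chebyshev's inequality gives
$\mathbb P(\delta_P=0)\le1/4$. Hence some choice of signs satisfies
$\sum\delta_P^2w_P\ge\frac34\sum w_P$.

For any choice of signs,
$|\nabla^{N+1}\phi^l|\le\Gamma\sum_{j<l}2^j\le\Gamma2^l$. If $P\in\cq_l(Q)$
and $\delta_P\ne0$, it follows that
$|\nabla^N\phi^{l+1}|\le(3+\sqrt n)\Gamma$ on $P$. If $\delta_P=0$, then
$\phi^{l+1}=\phi^l$ on $P$. By induction,
$|\nabla^N\phi^K|\le(3+\sqrt n)\Gamma$ everywhere. The derivatives of order
less than $N$ are bounded by $\Gamma\sum_l2^{-l}$. Take $\phi_Q:=\phi^K$.
\end{proof}

\begin{lemma}\label{l5.3}
Hypothesis {\rm(A)} implies \eqref{5.2} and \eqref{5.3}.
\end{lemma}

\begin{proof}
By Lemma \ref{l5.1}, $\sigma(X)<\infty$. Fix $d\ge N+1$ with
$n+d+1>\sigma(X)$, and fix $\kappa$. Let
$f:=\sum_P\delta_P\lambda_P\omega_P$, where $|\delta_P|\le1$. By (A) and
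Proposition \ref{p4.1}, applied with $d+1$ in place of $N$,
\begin{equation}\label{5.4}
\|\cg_Nf\|_X\ls\|\psi^+f\|_X\ls\|\cg_{d+1}f\|_X\ls\|g_\lambda\|_X.
\end{equation}

First let $\delta_P=1$ for all $P$. The function
$2^{-lN}\sum_{P\in\cq_l(Q)}\omega_P$ is a fixed multiple of an $N$-bump at
scale $\ell(Q)$, and is supported in $Q$. By \eqref{3.1} and orthogonality,
$\mu_l(Q)\ls\cg_Nf$ on $Q$. This proves \eqref{5.2}.

The families $\mathcal W(Q)$, $Q\in\cq^K$, form a partition of $\cq$. In each
of them, choose the $\delta_P$ by Lemma \ref{l5.2}, with
$w_P:=\lambda_P[\ell(P)/\ell(Q)]^\theta$. For $x\in Q\in\cq^K$, we then have
$$\cg_Nf(x)\gtrsim\frac1{|Q|}\int f\phi_Q
=\frac{2^{-\kappa n}}{\sqrt K}\sum_{P\in\mathcal W(Q)}\delta_P^2w_P
\gtrsim\frac1{\sqrt K}\sum_{l=0}^{K-1}\mu_l(Q).$$
Now \eqref{5.4} gives \eqref{5.3}.
\end{proof}

\begin{lemma}\label{l5.4}
Hypothesis {\rm(B)} implies
$\|\sup_{Q\in\cq}\chi_Q\sum_{l\in\nn}\mu_l(Q)\|_X\ls\|g_\lambda\|_X$, and
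hence \eqref{5.2} and \eqref{5.3}.
\end{lemma}

\begin{proof}
Take $0\le b\in\cd$, supported in $B(0,1/4)$, with $\int b=1$. For $i\in\nn$,
put
$$F_i:=\sum_{\ell(P)\le2^{-i}}\lambda_P\ell(P)^N
b\Big(\frac{\cdot-x_P}{\ell(P)}\Big),\qquad
u_i(x):=2^{i\theta}\int_{B(x,n2^{-i})}F_i.$$
Then $F_i\ge0$, and $u_i\ge\sum_l\mu_l(Q)$ on each $Q\in\cq_i$. So it
suffices to estimate $\sup_iu_i$. For $|\alpha|=N$, the function
$\partial^\alpha F_0$ is a sum of $(N-1)$-atoms of sizes $\ls\lambda_P$. By
(B), the function $H:=\sum_{|\alpha|=N}\cg_{N'}(\partial^\alpha F_0)$
satisfies $\|H\|_X\ls\|g_\lambda\|_X$.

Let $W_i(x)$ be the sum of the $\lambda_P$ over all $P$ with
$\ell(P)\ge2^{-i}$ that meet $B(x,(2n+1)2^{-i})$. Each such $P$ contains a
cube $Q\in\cq_i$ meeting this ball, and
$\sum_{P\supset Q}\lambda_P\le2[g_\lambda]_Q$. By Lemmas \ref{l2.1}(i) and
\ref{l5.1}, $W:=\sup_iW_i$ satisfies $\|W\|_X\ls\|g_\lambda\|_X$.

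Choose $\eta\in\cd$ with $\chi_{B(0,n)}\le\eta\le\chi_{B(0,2n)}$. Choose also
$e_\beta\in\cd$, supported in $B(0,1)$, such that
$\int e_\beta(y)y^\gamma\,dy=\delta_{\beta\gamma}$ for $|\beta|,|\gamma|<N$.
For $k\in\zp$, the function
$$\eta^k(y):=\sum_{|\beta|<N}2^{k(n+|\beta|)}e_\beta(2^ky)
\int\eta(z)z^\beta\,dz$$
has the same moments of order less than $N$ as $\eta$. It satisfies
$|\eta^k|\le C_12^{k(\theta-1)}\chi_{B(0,2^{-k})}$, with $C_1$ independent of
$k$. Fix $k$ such that $C_12^{-k}\le1/2$.

The function $h:=\eta-\eta^k$ can be written as
$h=\sum_{|\alpha|=N}\partial^\alpha\phi^\alpha$, with $\phi^\alpha\in\cd$
supported in $B(0,2n+1)$. Indeed, let $\zeta$ be as in the proof of
Proposition \ref{p4.2}, with $L=N$. Taylor's formula with integral
remainder, applied to $\zeta$, puts $h*\zeta$ in this form, because the
moments of $h$ of order less than $N$ vanish. Applied to $h$, it puts
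$h-h*\zeta$ in this form.

Since $F_i\ge0$, we obtain
\begin{align*}
u_i(x)&\le2^{i\theta}\int F_i(y)\eta(2^i(x-y))\,dy\\
&\le\frac12\,2^{(i+k)\theta}\int_{B(x,2^{-i-k})}F_i
+\sum_{|\alpha|=N}\big|\phi^\alpha_{[i]}*\partial^\alpha F_i(x)\big|.
\end{align*}
On $B(x,2^{-i-k})$ we have $F_i-F_{i+k}\ls2^{-iN}W_{i+k}(x)$. Also
$|\phi^\alpha_{[i]}*\partial^\alpha(F_0-F_i)(x)|\ls W_i(x)$ and
$|\phi^\alpha_{[i]}*\partial^\alpha F_0(x)|\ls H(x)$. Therefore
$$u_i\le\tfrac12u_{i+k}+C(H+W).$$
As $u_i=0$ for large $i$, iteration gives $\sup_iu_i\le2C(H+W)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p5.1}]
Define
\begin{align*}
Ug&:=\sup_{Q\in\cq}\chi_Q\sup_{m\in\nn}2^{-m\theta}
\sum_{P\in\cq_m(Q)}[g]_P,\\
V_Kg&:=\sup_{Q\in\cq^K}\chi_Q\sum_{m=0}^{K-1}2^{-m\theta}
\sum_{P\in\cq_m(Q)}[g]_P.
\end{align*}
Restrict the inner sums to a finite family $\mathcal E$ and apply Lemma
\ref{l2.2}. Note that $\theta-n\ge1$ and
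$\lambda_Q^*\chi_Q\le g_\lambda\le|g|$ almost everywhere. So \eqref{2.3},
\eqref{5.2} and \eqref{5.3} bound the restricted operators uniformly in
$\mathcal E$. By the Fatou property, $\|U\|\ls1$ and $\|V_K\|\ls\sqrt K$.

For $Q\in\cq^K$ and $0\le m<K$,
$$2^{-m\theta}\sum_{P\in\cq_m(Q)}[Ug]_P
\ge2^{-m\theta}\sum_{P\in\cq_m(Q)}2^{-(K-m)\theta}
\sum_{P'\in\cq_{K-m}(P)}[g]_{P'}
=2^{-K\theta}\sum_{P'\in\cq_K(Q)}[g]_{P'}.$$
Summing over $m$ gives $V_KUg\ge K2^{-K\theta}T_Kg$. Hence
$\|T_K\|\le CK^{-1/2}2^{K\theta}$, which is less than $2^{K\theta}$ for large
$K$. Lemmas \ref{l5.1} and \ref{l2.1}(iii) now give $\sigma(X)<\theta$.
\end{proof}

\section{Local Musielak--Orlicz Hardy spaces and their dual
spaces}\label{s6}

In Subsection \ref{s6.1} we treat the atomic spaces of \cite{YY}, in
Subsection \ref{s6.2} the dual spaces, and in Subsection \ref{s6.3} the size
of $\sigma(L^\varphi)$.

Let $\varphi:\rn\times[0,\infty)\to[0,\infty)$ be locally integrable in $x$
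and nondecreasing in $t$, with $\varphi(x,0)=0<\varphi(x,t)$ for $t>0$ and
$\varphi(x,t)\to\infty$ as $t\to\infty$. Assume that $\varphi$ has uniform
lower type $p\in(0,1]$ and uniform upper type $1$, that is,
$$\varphi(x,ut)\ls u^p\varphi(x,t)\quad(0\le u\le1),\qquad
\varphi(x,ut)\ls u\varphi(x,t)\quad(u\ge1).$$
No weight condition is imposed. Replacing $\varphi$ by the equivalent
function $\int_0^t\varphi(x,u)\,du/u$, we may assume that it is continuous in
$t$. The upper type condition gives
\begin{equation}\label{6.1}
\varphi\Big(x,\sum_jt_j\Big)\ls\sum_j\varphi(x,t_j).
\end{equation}
Write $\varphi(E,t):=\int_E\varphi(x,t)\,dx$. With the quasi-norm
$$\|g\|_{L^\varphi}:=\inf\Big\{u>0:\
\int\varphi(x,|g(x)|/u)\,dx\le1\Big\},$$
$L^\varphi$ is a ball quasi-Banach function space. We put
$h_{\varphi,N}:=h_{L^\varphi,N}(\rn)$. By the lower type condition, an upper
bound for such an integral gives an upper bound for the quasi-norm.

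Following \cite{YY}, we write $\varphi\in\mathbb A^\loc_q$ if
$\varphi(\cdot,t)$ satisfies the $A_q$ condition on cubes of sidelength at
most $1$, uniformly in $t>0$. Let
$\mathbb A^\loc_\infty:=\bigcup_q\mathbb A_q^\loc$, let $q(\varphi)$ be the
infimum of the admissible $q$, and let $i(\varphi)$ be the supremum of the
uniform lower types.

\subsection{Atomic characterizations}\label{s6.1}

\begin{definition}[\cite{YY}]\label{d6.1}
Set $\|a\|_{L^\infty_\varphi(Q)}:=\|a\|_\infty$ and, for $q<\infty$,
$$\|a\|_{L^q_\varphi(Q)}:=\sup_{t>0}\Big[\frac1{\varphi(Q,t)}
\int_Q|a(x)|^q\varphi(x,t)\,dx\Big]^{1/q}.$$
The space $h^{\varphi,q,s}$ consists of all sums $f=\sum_ia_i$ in $\cd'$ with
$$\Lambda_q(\{a_i\}):=\inf\Big\{u>0:\ \sum_i
\varphi\big(Q_i,\|a_i\|_{L^q_\varphi(Q_i)}/u\big)\le1\Big\}<\infty.$$
Here $a_i$ vanishes outside the cube $Q_i$, and its moments vanish up to
order $s$ if $\ell(Q_i)<1$. One term may have $Q_i=\rn$ if
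$\varphi(\rn,1)<\infty$. The quasi-norm of $f$ is the infimum of $\Lambda_q$
over all such representations.
\end{definition}

\begin{theorem}\label{t6.1}
Let $s\in\nn$ and $q=\infty$. If $\varphi\in\mathbb A_\infty^\loc$, any
$q\in(q(\varphi),\infty)$ is allowed as well. Then
$h_{\varphi,N}=h^{\varphi,q,s}$, with equivalent quasi-norms, for some
$N\in\zp$ if and only if $\sigma(L^\varphi)<n+s+1$. In that case the identity
holds for every $N\ge s+1$.
\end{theorem}

\begin{proof}
For lacunary $\lambda$, the lower type condition gives
$\sum_P\varphi(P,\lambda_P/u)\ls\int\varphi(x,g_\lambda(x)/u)\,dx$. Also
$\|a\|_{L^q_\varphi(Q)}\le\|a\|_\infty$. So the identity implies (B), with
$s+1$ in place of $N$, and Proposition \ref{p5.1} proves necessity.

Suppose that $\sigma(L^\varphi)<n+s+1$. Applying \eqref{4.3} with
$\Theta=\varphi(x,\cdot/u)$ and integrating, we get the continuous inclusions
$h_{\varphi,N}\subset h^{\varphi,\infty,s}\subset h^{\varphi,q,s}$. For the
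converse, let $f=\sum_ia_i$ be as in Definition \ref{d6.1}. Put
$\lambda_i:=\|a_i\|_{L^q_\varphi(Q_i)}$ and $g:=\sum_i\lambda_i\chi_{Q_i}$,
and normalize so that $\sum_i\varphi(Q_i,\lambda_i)\le1$. By \eqref{6.1},
$\|g\|_{L^\varphi}\ls1$. If $q=\infty$, we cut the possible term with
$Q_i=\rn$ into unit cubes and apply Proposition \ref{p4.1}.

Let $q<\infty$. Put $Q_i^*:=3Q_i$ if $\ell(Q_i)<1$. Otherwise let $Q_i^*$ be
the concentric cube of sidelength $\ell(Q_i)+2R_0$, or $\rn$ if $Q_i=\rn$.
Let $\phi$ and $t$ be as in the definition of $\cg_{s+1}$. If
$x\notin Q_i^*$ and $\phi_t*a_i(x)\ne0$, then $\ell(Q_i)<\min\{1,R_0t\}$. In
this situation \eqref{4.1} needs only the bound
$\|a_i\|_1\ls\lambda_i|Q_i|$, which follows from H\"older's inequality and
$\varphi\in\mathbb A_q^\loc$. So the proof of \eqref{4.2} gives
$$\cg_{s+1}f\ls\sum_i\chi_{Q_i^*}\cg_{s+1}a_i
+\sum_{m\in\nn}2^{-m(n+s+1)}S_0^kS_{m+1}g.$$
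The second sum has quasi-norm $\ls1$. For the first we argue as in
\cite[Lemma 3.4]{YY}. By \cite[Lemma 2.4 and Remark 2.3]{YY},
$\varphi(Q_i^*,t)\ls\varphi(Q_i,t)$, and the Hardy--Littlewood maximal
operator over cubes of bounded size is bounded on $L^q(\varphi(x,t)\,dx)$,
both uniformly in $t$. That operator dominates $\cg_{s+1}$ up to a constant.
The upper type condition and H\"older's inequality now give
$$\int_{Q_i^*}\varphi(x,\cg_{s+1}a_i)\,dx
\ls\int_{Q_i^*}\Big(1+\frac{\cg_{s+1}a_i}{\lambda_i}\Big)
\varphi(x,\lambda_i)\,dx\ls\varphi(Q_i,\lambda_i).$$
Summing by \eqref{6.1}, we conclude that $\|\cg_{s+1}f\|_{L^\varphi}\ls1$.
\end{proof}

\subsection{The dual space}\label{s6.2}

Let $P_Q^sg$ be the polynomial of degree at most $s$ that has the same
moments as $g$ on $Q$ up to order $s$. The space $\bmo^s_\varphi$ consists of
all $g\in L^1_\loc(\rn)$ with
$$\|g\|_{\bmo_\varphi^s}:=\sup_{\ell(Q)<1}\frac1{\|\chi_Q\|_{L^\varphi}}
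\int_Q|g-P_Q^sg|+\sup_{\ell(Q)\ge1}\frac1{\|\chi_Q\|_{L^\varphi}}
\int_Q|g|<\infty.$$
When $\varphi(\rn,1)<\infty$, the definition in \cite{YY} has one more term,
with $Q=\rn$. By monotone convergence, that term is at most the second
supremum.

\begin{theorem}\label{t6.2}
Let $s\in\nn$, $\sigma(L^\varphi)<n+s+1$ and $N\ge s+1$. The space
$L_c^\infty$ of bounded, compactly supported functions is dense in
$h_{\varphi,N}$. Under the pairing $\int fg$, $f\in L_c^\infty$, we have
$(h_{\varphi,N})^*=\bmo_\varphi^s$ with equivalent norms.
\end{theorem}

\begin{proof}
We follow the scheme of \cite{Ky,YY}. Every $f\in L_c^\infty$ is an atom on a
large cube. The tails of a decomposition with $\Lambda_\infty<\infty$ have
$\Lambda_\infty\to0$. So density follows from Theorem \ref{t6.1}.

Let $g\in\bmo_\varphi^s$ and $f\in L_c^\infty$ with
$\|f\|_{h_{\varphi,N}}=1$. Decompose $f=\sum_ia_i$ by Proposition \ref{p4.2},
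and put $\lambda_i:=\|a_i\|_\infty$. Then
$\sum_i\varphi(Q_i,\lambda_i)\ls1$, and $\sum_i|a_i|\ls G\in L_c^\infty$.
Hence the series converges to $f$ almost everywhere, and dominated
convergence gives
$$\Big|\int fg\Big|\le\sum_i\Big|\int a_ig\Big|
\le\|g\|_{\bmo^s_\varphi}\sum_it_i,\qquad
t_i:=\lambda_i\|\chi_{Q_i}\|_{L^\varphi}.$$
We have $t_i\ls1$. If $t_i>0$, the upper type condition gives
$1=\varphi(Q_i,\lambda_i/t_i)\ls\varphi(Q_i,\lambda_i)/t_i$. Thus
$\sum_it_i\ls1$, and $g$ defines a bounded functional.

Conversely, let $\mathcal L\in(h_{\varphi,N})^*$ and $\ell(Q)\ge1$. Suppose
that $E_j\subset Q$ and $|E_j|\to0$. The functions $\cg_N\chi_{E_j}$ are
uniformly bounded and are supported in a fixed ball. They tend to $0$ in
measure, by the weak type $(1,1)$ maximal inequality. By dominated
convergence, $\|\chi_{E_j}\|_{h_{\varphi,N}}\to0$. Hence
$E\mapsto\mathcal L(\chi_E)$ is an absolutely continuous complex measure on
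$Q$. Since $L^\infty(Q)$ embeds continuously in $h_{\varphi,N}$, there is
$g\in L^1_\loc(\rn)$ with $\mathcal Lf=\int fg$ for all $f\in L_c^\infty$.

For an $s$-atom $a$ on any cube $Q$, we have
$|\int ag|\ls\|\mathcal L\|\,\|a\|_\infty\|\chi_Q\|_{L^\varphi}$. If
$\ell(Q)\ge1$, take $a:=\overline{\operatorname{sgn}g}\,\chi_Q$. If
$\ell(Q)<1$, take $a:=(h-P_Q^sh)\chi_Q$, where
$h:=\overline{\operatorname{sgn}(g-P_Q^sg)}$. In the latter case
$\|a\|_\infty\ls1$ and $\int ag=\int_Q|g-P_Q^sg|$. It follows that
$\|g\|_{\bmo_\varphi^s}\ls\|\mathcal L\|$.
\end{proof}

\subsection{Estimates for the doubling index}\label{s6.3}

Let $\gamma(\varphi)$ be the infimum of all $\gamma\ge n$ such that
\begin{equation}\label{6.2}
\varphi(3Q,2^{-m\gamma}t)\ls\varphi(P,t)\qquad
(Q\in\cq,\ m\in\nn,\ P\in\cq_m(Q),\ t>0).
\end{equation}
For a weight $w$, let $d(w)$ be the infimum of all $d$ such that
$w(3Q)\ls2^{md}w(P)$ for the same $Q$, $m$ and $P$. Then $d(w)\ge n$.

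\begin{proposition}\label{p6.1}
{\rm(i)} $\sigma(L^\varphi)\le\gamma(\varphi)$. In particular,
$\sigma(L^\varphi)<\infty$ if $\varphi(3Q,t)\ls\varphi(Q,t)$ for all
$Q\in\cq$ and $t>0$.

{\rm(ii)} If $\varphi\in\mathbb A_\infty^\loc$, then
$\gamma(\varphi)\le nq(\varphi)/i(\varphi)$.

{\rm(iii)} If $\varphi(x,t)=w(x)\Phi(t)$, then $\sigma(L^\varphi)<\infty$ if
and only if $w(3Q)\ls w(Q)$ for all $Q\in\cq$. If $\Phi(t)=t^p$, then
$\sigma(L^\varphi)=d(w)/p$.
\end{proposition}

\begin{proof}
Suppose that \eqref{6.2} holds, and let $\theta>\gamma$. Given $g$ and
$\mathcal E$, take $\lambda$ from Lemma \ref{l2.2}. Denote by $P^{(l)}$ the
$l$-th ancestor of $P$, when it belongs to $\cq$. By \eqref{2.3}, for all $Q$
and $m$,
$$2^{-m\theta}\chi_{3Q}\sum_{P\in\mathcal E\cap\cq_m(Q)}[g]_P
\le2\sum_P\sum_l2^{-l\theta}\lambda_P\chi_{3P^{(l)}}=:2H.$$
By \eqref{6.1}, \eqref{6.2} and lacunarity,
$$\int\varphi(x,H)\,dx\ls\sum_P\sum_l2^{-l(\theta-\gamma)p}
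\varphi(P,\lambda_P)\ls\int\varphi(x,|g|)\,dx.$$
The Fatou property gives $\|S_m\|\ls2^{m\theta}$, so
$\sigma(L^\varphi)\le\gamma(\varphi)$.

If $\varphi(3Q,t)\le D\varphi(Q,t)$ on $\cq$, then
$\varphi(3Q,t)\le D^{m+1}\varphi(P,t)$ for $P\in\cq_m(Q)$. If
$\varphi\in\mathbb A_q^\loc$, the $A_q$ condition extends to cubes of
sidelength at most $3$ (\cite[Remark 1.5]{Ry}), and H\"older's inequality
gives $\varphi(3Q,t)\ls2^{mnq}\varphi(P,t)$. Together with the lower type
condition, these bounds prove the rest of (i) and (ii).

Finally, $S_m\chi_P\ge\chi_{3Q}$ for $P\in\cq_m(Q)$. Hence
$\|\chi_{3Q}\|_{L^\varphi}\le\|S_m\|\,\|\chi_P\|_{L^\varphi}$. For $m=0$,
this and the upper type of $\Phi$ show that $w$ must satisfy the doubling
condition. For $\Phi(t)=t^p$, it gives
$d(w)/p\le\sigma(L^\varphi)$. The converse assertions follow from (i).
\end{proof}

\begin{remark}\label{r6.1}
(i) By Proposition \ref{p6.1}(i) and (ii), Theorems \ref{t3.1}, \ref{t6.1}
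and \ref{t6.2} contain \cite[Theorems 3.2 and 5.1, Corollary 7.1]{YY}. Under
the hypotheses of that paper, every $N>nq(\varphi)/i(\varphi)-n$ is
admissible, whereas $N>2nq(\varphi)/i(\varphi)$ was required there.

(ii) The number of moments can also drop. Let $\varphi(x,t):=|x_1|^at^p$ with
$a>0$. The exact condition is $s\ge\lfloor(n+a)/p-n\rfloor$, while \cite{YY}
requires $s\ge\lfloor n(1+a)/p-n\rfloor$.

(iii) The theory now reaches beyond $\mathbb A_\infty^\loc$. On $\mathbb R$,
let $w(x):=\prod_{j=1}^k(1+\frac12\cos(2\pi3^jx))$ for $k\le|x|<k+1$. These
partial Riesz products are uniformly doubling, and consecutive ones are
comparable, so $w$ is locally doubling. Their weak limit is singular
\cite[Chapter V, \S7]{Zy}. They are therefore not uniformly integrable on
$[0,1]$, and $w\notin A^\loc_\infty(\mathbb R)$. Nevertheless, Theorems
\ref{t3.1}, \ref{t6.1} and \ref{t6.2} apply, for example, to
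$\varphi(x,t):=w(x)t/\log(e+t)$.
\end{remark}

\end{document}
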